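# Convex bodies with congruent side projections: rigidity and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonseca, Cordier and Ryabogin proved a uniqueness theorem for convex bodies whose projections onto the 3-dimensional subspaces containing a diameter direction are directly congruent. They assumed countably many diameters and excluded two kinds of symmetry. We classify all such pairs under a weaker diameter condition, with no symmetry assumption and with arbitrary congruences. We also show that one of their two symmetry hypotheses is superfluous, that neither remaining hypothesis can be dropped, and that a uniqueness theorem holds for projections of every dimension k ≥ 3.

## 1. Introduction

Fix n ≥ 4, 3 ≤ k ≤ n−1 and a unit vector ζ ∈ ℝⁿ. A *side subspace* is a k-dimensional subspace H containing ζ, and the orthogonal projection K|H is a *side projection*.

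Two subsets of H are *congruent* if an orthogonal map of H takes one to a translate of the other. They are *directly congruent* if the map can be chosen with determinant 1. A *symmetry* of a set is an orthogonal map taking it to a translate of itself.

Put V = ζ^⊥ and m = n−1. Let Γ be the group of the four maps

$$(\varepsilon,\delta):\ t\zeta+x\mapsto \varepsilon t\zeta+\delta x\qquad(x\in V,\ \varepsilon,\delta=\pm1).$$

Let τ = (1,−1). On a 3-dimensional side subspace, τ is the half-turn about ζ.

### Previous results

The Nakajima–Süss problem [Ga, Problem 3.2] asks whether convex bodies with congruent projections coincide up to translation and reflection in the origin. The strongest relevant results known to me are the following.

- Extending Golubyatnikov [Go], Alfonseca, Cordier and Ryabogin [ACR1, Theorem 1 and Corollary 1] treated k = 3. They assume that K and L have countably many diameters, that K has one parallel to ζ, and that the side projections are directly congruent. They also assume that these projections have no half-turn symmetry about ζ or about any axis orthogonal to ζ. They conclude that L is a translate of K or τK.
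- For k = 4, the same authors [ACR2] conclude that L is a translate of ±K. They assume the same diameter condition, direct congruence, no rotational symmetries of the side projections, and no symmetries of the projections onto H∩V.
- If *all* k-dimensional projections are congruent, the answer is positive for polytopes (Myroshnychenko–Ryabogin [MR]) and negative in general (Zhang [Z]). Zhang's bodies are built from a quadratic form and are mirror images of each other. He asked whether bodies with congruent central sections always differ by a reflection in a subspace.

### New results

Let D(K) be the set of unit vectors parallel to diameters of K. We assume:

**(D)** ζ ∈ D(K), and D(L) contains no homeomorphic copy of an (n−k)-dimensional ball.

This is weaker than the diameter hypothesis of [ACR1, ACR2]. In ℝ⁴, its second part only excludes arcs of diameter directions.

**Theorem 1.** Let K, L ⊂ ℝⁿ be convex bodies satisfying (D), with congruent side projections.

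**(a)** Let k = 3 and let the congruences be direct. If τ is not a symmetry of any side projection of K, then L is a translate of K or τK.

**(b)** Let k = 3 or k ≤ n−2. If no element of Γ∖{I} is a symmetry of a projection of K onto a 3-dimensional subspace containing ζ, then L is a translate of γK for some γ ∈ Γ.

**(c)** Let k be arbitrary. If no side projection of K has a nontrivial symmetry preserving ℝζ, then L is a translate of γK for some γ ∈ Γ. If the congruences are direct, it suffices to exclude symmetries of determinant 1.

Part (a) strengthens the theorem of [ACR1], whose addendum on the projections onto subspaces of V follows as before.

Part (c) contains the theorem of [ACR2]. Indeed, under their hypotheses, γ = ±τ gives each K|H an orientation-reversing symmetry preserving ℝζ. This symmetry must be trivial on H∩V, so it is −τ. Hence L is a translate of ±K.

To state the classification, let S be the unit sphere of V and let Y = C(S¹), with the supremum norm. The group Γ acts isometrically on Y by ((ε,δ)y)(t,s) = y(εt,δs). Using support functions, define continuous maps F, G: S → Y by

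$$F(x)(t,s)=h_K(t\zeta+sx),\qquad G(x)(t,s)=h_L(t\zeta+sx).$$

They satisfy F(−x) = τF(x) and G(−x) = τG(x).

A *plane* means a 2-dimensional subspace E of V, and C_E = S∩E. The identity G = γF on C_E says that γ maps K|(ℝζ⊕E) onto L|(ℝζ⊕E). Define the open set

$$\mathcal W=\{E:\ \text{no }\gamma\in\Gamma\text{ satisfies }G=\gamma F\text{ on }C_E\}.$$

For a quadratic form Q on V, let λ₁ ≥ … ≥ λₘ be its eigenvalues and e₁,…,eₘ orthonormal eigenvectors. Let μ₋(E) and μ₊(E) be the minimum and maximum of Q on C_E. When these differ, a *frame* of E is a pair v, w ∈ C_E with Q(v) = μ₊ and Q(w) = μ₋. For signs α, β, let x_{αβ}(c) be the point where Q = c on the quarter circle from βw to αv.

**Theorem 2.** Let k = 3 and assume (D). The side projections of K and L are congruent if and only if, after translating K and L, every connected component 𝒲₀ of 𝒲 has the following description.

There are a quadratic form Q, an element γ₀ ∈ Γ and four continuous curves Φ_{αβ}: [λₘ,λ₁] → Y with these properties. Every E ∈ 𝒲₀ satisfies μ₋(E) < λₘ₋₁ and μ₊(E) > λ₂. In its frame with v·e₁ > 0 and w·eₘ > 0,

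$$F(x_{\alpha\beta}(c))=\Phi_{\alpha\beta}(c),\qquad G(x_{\alpha\beta}(c))=\gamma_0\Phi_{\alpha,-\beta}(c)\qquad(\mu_-\le c\le\mu_+).\tag{1}$$

Thus, wherever the four maps of Γ do not suffice, the congruence comes from the mechanism discovered by Zhang: reflection in a principal axis of a quadratic form.

The case 𝒲 = ∅ can also be made explicit. Decompose F = F₀+F₁+F₂+F₃ by the characters of Γ, with F₀ invariant. Any two points lie in a plane, so G = F₀+ε₁F₁+ε₂F₂+ε₃F₃ with constant signs. Then either G ∈ ΓF, or ε₁ε₂ε₃ = −1 and one of F₁, F₂, F₃ vanishes on each C_E.

Section 6 proves both theorems for sections of star bodies. Section 7 shows that neither the symmetry hypothesis nor the condition on D(L) can be dropped from Theorem 1(a). It also answers Zhang's question negatively for planar sections. I do not obtain a full classification for k ≥ 4.

## 2. Reduction to a functional equation

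Call F and G *congruent on* a subspace E ⊂ V if G = γF∘φ on S∩E for some γ ∈ Γ and φ ∈ O(E). Equivalently, an orthogonal map preserving ℝζ takes K|(ℝζ⊕E) onto L|(ℝζ⊕E).

The idea of centering a diameter comes from [Go, ACR1].

**Lemma 3.** Assume (D) and that the side projections are congruent. Then ζ ∈ D(L). Translate both bodies so that their diameters parallel to ζ are centered at 0. Then, for every side subspace H, an orthogonal map preserving ℝζ takes K|H onto L|H. It can be chosen direct if the given congruences are direct.

*Proof.* Every direction lies in a side subspace, so diam K = diam L. Let 𝒢 be O(k) or SO(k), as appropriate.

Take a small nonempty open set 𝒰 of side subspaces, and identify its members with ℝᵏ by continuously varying isometries. Let p_H and q_H be the support functions of K|H and L|H, with their degree-one spherical harmonics removed. They lie in the same 𝒢-orbit.

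Choose H₀ ∈ 𝒰 so that the stabilizer 𝒮 of p_{H₀} has least dimension and, subject to that, fewest components. Let the superscript N denote truncation to harmonics of degree at most N. By the descending chain condition for compact Lie groups, p_{H₀}^N has stabilizer 𝒮 for some N. Let π be the equivariant nearest-point retraction of a tubular neighborhood onto the orbit of p_{H₀}^N.

For H near H₀, the stabilizer of p_H is contained in that of π(p_H^N), which is conjugate to 𝒮. By minimality these stabilizers are equal. Local sections of 𝒢 → 𝒢/𝒮 give a continuous family ψ_H ∈ 𝒢 with

$$\psi_H\,\pi(p_H^N)=\pi(q_H^N).$$

If ψp_H = q_H, then ψ⁻¹ψ_H fixes π(p_H^N), and hence fixes p_H. Therefore ψ_H p_H = q_H.

Consequently ξ(H) = ψ_Hζ is a continuous choice of a point of D(L)∩H. Suppose that ξ(H₀) ≠ ±ζ. Write H₀ = H′⊕ℝe, where ζ ∈ H′ and ξ(H₀) ∉ H′. The side subspaces

$$H_a=H'\oplus\mathbb R(e+a),\qquad a\in H_0^\perp,$$

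meet pairwise only in H′. So a ↦ ξ(H_a) embeds a small closed (n−k)-ball in D(L), contradicting (D).

Thus ψ_{H₀}ζ = ±ζ, and ζ ∈ D(L). A convex body has at most one diameter in each direction. After centering, the congruence on H₀ therefore has no translation part. As 𝒰 was arbitrary, the conclusion holds for a dense set of H, and by compactness for all H. ∎

We use this normalization in Sections 2, 4 and 5. Thus F and G are congruent on all subspaces of V of dimension d = k−1.

The next lemma extends the use of the Funk transform on nonlinear expressions in [S, R]. We need the following fact [GR]. If 1 ≤ j < d and j+d ≤ m, a continuous function on the Grassmannian of j-subspaces of ℝᵐ is determined by its averages over the j-subspaces of each d-subspace.

**Lemma 4.** If 1 ≤ j < d and j+d ≤ m, then F and G are congruent on every j-subspace.

*Proof.* Fix a j-subspace P₀. Define the continuous function

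$$a_F(P)=\min_{\gamma,\iota}\ \max_{x\in S\cap P_0}\|\gamma F(\iota x)-G(x)\|,$$

where γ ∈ Γ and ι: P₀ → P is a linear isometry. Define a_G by replacing F with G.

If G = γF∘φ on a d-subspace E, then a_G(P) = a_F(φP) for all P ⊂ E. Hence a_F and a_G have the same averages, so they are equal. In particular, a_F(P₀) = a_G(P₀) = 0. ∎

Taking j = 1 gives G(x) ∈ ΓF(x) for every x. Thus F and G induce the same even continuous map

$$u:S\to Y/\Gamma$$

into a metric space. Two consequences will be used repeatedly.

- If G = γF∘φ on S∩E, then u∘φ = u there.
- If u is constant on a connected set, so are F and G, because Γ-orbits are finite.

## 3. Symmetric great circles force a quadratic form

In this section, u is any even continuous map from S to a metric space. No smoothness is assumed. Global quadratic forms Q, Q′ are taken nonconstant on S. Write Q ∼ Q′ if Q′ = aQ+b|·|² with a ≠ 0.

Call x ∈ S *regular* for Q if Q(x) is not an eigenvalue. The component of the level set through a regular point is a *leaf*.

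On a leaf at level c, the form Q−c|·|² is nondegenerate in at least three variables, hence irreducible. The cone over any open piece of the leaf is Zariski dense in its zero set. Consequently the piece lies in no linear hyperplane, and every quadratic form vanishing on it is a multiple of Q−c|·|².

Call x a *Q-point* if it is regular, u is a function of Q near x, and u is not constant near x. Nearby points of its leaf are then also Q-points.

**Lemma 5.** If x is a Q-point and u is also a function of Q′ near x, then Q ∼ Q′.

*Proof.* Wherever dQ and dQ′ are independent on S near x, the map u is locally constant. They are therefore dependent along the leaf near x, so Q′ equals a constant c′ there. Hence Q′−c′|·|² is a nonzero multiple of Q−Q(x)|·|². ∎

**Proposition 6.** Let 𝒱 be a nonempty connected open set of planes. Suppose that, for every E ∈ 𝒱, the map u|C_E is nonconstant and invariant under some element of O(E)∖{±I}. Then there is a quadratic form Q with the following properties.

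1. If E ∈ 𝒱 and x ∈ C_E is not a critical point of Q|C_E, then u is a function of Q on a neighborhood of x in S.
2. For a dense open set of E ∈ 𝒱, the function Q|C_E is nonconstant and has the same four symmetries as u|C_E.

*Proof.*

**Step 1: rotations are exceptional.** This step is a variant of Ryabogin's argument in [R]. For q ≥ 3, let 𝒜_q ⊂ 𝒱 be the relatively closed set on which u|C_E is invariant under rotation by θ = 2π/q. These sets form a locally finite family, since u would be constant on a limit circle with q → ∞.

Suppose that E is interior to 𝒜_q. Take x, y ∈ C_E at spherical distance θ. Then u(x′) = u(y′) whenever x′, y′ are near x, y and at distance θ.

Choose y₁ ∉ C_E near y, at distance θ from x. The spheres of radius θ about y₁ and y cross transversally at x. So the first meets, near x, every sphere of radius θ centered on C_E close to y. These spheres fill a neighborhood of x, and therefore u = u(y₁) near x. As x was arbitrary, u|C_E is constant, a contradiction.

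Thus 𝒱° = 𝒱∖⋃𝒜_q is open and dense. For E ∈ 𝒱°, the symmetry group of u|C_E is {±I, ±r_E}, where r_E is a reflection. By uniqueness and compactness, r_E can locally be chosen continuously.

**Step 2: Lipschitz pairs of points.** Fix E₀ ∈ 𝒱° and a unit vector e fixed by r_{E₀}. Project the hemisphere x·e > 0 centrally onto the affine space x·e = 1. Use coordinates (z,y) ∈ ℝ×ℝ^{m−2} in which E₀ is the z-axis and r_{E₀} is z ↦ −z. Nearby planes become lines

$$\ell(p,q)=\{(z,p+zq):z\in\mathbb R\}.$$

Let ρ = dist(u,u(e)). This real function is nonconstant on the positive z-axis. Only countably many of its level sets have interior points in S. Choose two distinct points a₁, a₂ on the positive z-axis whose level sets have empty interior.

Fix a = aᵢ and put b = r_{E₀}a. For x and y in small disjoint open neighborhoods of a and b, define

$$s(x,y)=z(r_{xy}y)-z(x),$$

where r_{xy} is the reflection belonging to the line xy. If s(x,y) = 0, then ρ(x) = ρ(y).

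Let B be the set of points r_ℓa, where ℓ runs through the lines containing a with slope in a small ball about 0. The set B is connected, and ρ = ρ(a) on B. Let A consist of the points x near a with s(x,y) = 0 for some y ∈ B.

*We claim that s vanishes on A×B.* Otherwise s(x,y) = 0 ≠ s(x,y′) for some y, y′ ∈ B. Move x slightly along the line xy so that the two values have opposite signs. This persists on an open set of points x″. For each such point, connectedness gives y″ ∈ B with s(x″,y″) = 0. Hence ρ = ρ(a) on an open set, contrary to the choice of a.

Along E₀, the function s(a,·) changes sign at b. Every line ℓ near E₀ therefore meets B near b, and the reflected point lies in A near a. By the claim, ℓ∩A and ℓ∩B are single points, interchanged by r_ℓ.

In particular, no line of small slope joins two points of A near a. Such points therefore satisfy |Δz| ≤ C|Δy|. For the intersections with ℓ(p,q) and ℓ(p′,q′), this gives

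$$|z-z'|\le C\big(|p-p'|+|z|\,|q-q'|+|q'|\,|z-z'|\big).$$

For small slopes, the intersection coordinate is thus Lipschitz in (p,q). The same holds for B.

Applying this to a₁ and a₂ gives sets A₁, B₁, A₂, B₂. Their intersections with ℓ(p,q) have four distinct Lipschitz coordinates z₁,…,z₄.

**Step 3: a cubic with four roots.** For E = ℓ(p,q), let P_E be the unique r_E-invariant quadratic form on E with the following values on unit vectors: 0 at the intersections with A₁ and B₁, and 1 at those with A₂ and B₂. Write its value at the point (z,p+zq) of the affine chart as

$$\Pi(p,q,z)=c_0(p,q)+c_1(p,q)z+c_2(p,q)z^2.$$

By interpolation, the coefficients are Lipschitz.

Fix a point (p,q) where they are differentiable. For ν ∈ ℝ^{m−2} and small t, the lines ℓ(p−tz_jν, q+tν) all pass through the same j-th intersection point. So Π(p−tz_jν, q+tν, z_j) is independent of t.

It follows that ∇_qΠ − z∇_pΠ, a polynomial of degree at most three in z, vanishes at z₁,…,z₄. It is therefore zero. By Rademacher's theorem, the equations

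$$\nabla_qc_0=0,\qquad \nabla_qc_1=\nabla_pc_0,\qquad \nabla_qc_2=\nabla_pc_1,\qquad \nabla_pc_2=0$$

hold almost everywhere, and hence distributionally, on a product of small balls.

Thus c₀ depends only on p, c₂ depends only on q, and

$$\partial_{p_i}\partial_{p_j}c_0=\partial_{p_i}\partial_{q_j}c_1=\partial_{q_i}\partial_{q_j}c_2.$$

Both Hessians must equal one constant symmetric matrix 2M. Integration gives

$$\Pi=M(y,y)+(b_0+zb_1)\cdot y+\kappa_0+\kappa_1z+\kappa_2z^2,\qquad y=p+zq,$$

with constant vectors b₀, b₁ and constants κᵢ. After homogenizing, we obtain a single quadratic form Q on V with P_E = Q|E for all E near E₀.

Say that Q *governs* an open set of planes if, on each of its circles, Q is nonconstant and u is a function of Q. We have shown that governed open sets cover 𝒱°.

Suppose that E lies in a set governed by Q and that x ∈ C_E is not critical for Q|C_E. For x′ ∈ S near x, take y′ ∈ C_E near the mirror image of x, with Q(y′) = Q(x′). The plane span(x′,y′) is near E, so u(x′) = u(y′). Hence

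$$u\text{ is a function of }Q\text{ near }x.\tag{2}$$

**Step 4: the local forms agree.** We use the fact that the set where a continuous map of an interval is not locally constant has no isolated points.

First suppose that xᵢ is a Qᵢ-point for i = 1,2 and that span(x₁,x₂) ∈ 𝒱. We show that Q₁ ∼ Q₂. Pieces of leaves lie in no hyperplane. So we can move the two points slightly along their leaves until their great circle crosses both leaves transversally. Choose a nearby plane in an open set governed by some Q′. Its circle contains infinitely many Qᵢ-points for each i. Some of these are not critical for the restriction of Q′. By (2) and Lemma 5, Q₁ ∼ Q′ ∼ Q₂.

Now let E ∈ 𝒱. Choose closed arcs I₁, I₂ ⊂ C_E with I₁∩(±I₂) = ∅, on each of which u is nonconstant. If Eᵢ is sufficiently near E and lies in a set governed by Qᵢ, then (2) shows that it contains a Qᵢ-point xᵢ near Iᵢ. The plane span(x₁,x₂) is near E, so Q₁ ∼ Q₂.

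By connectedness of 𝒱, one form Q governs a dense open subset. By continuity, it governs all planes of 𝒱 on whose circles it is nonconstant. Statement 1 follows from (2), and statement 2 from Step 1. ∎

## 4. Proof of Theorem 2

Condition (1) says that G = γ₀F∘r on C_E, where r is the reflection fixing v. This proves sufficiency.

For necessity, normalize by Lemma 3. If E ∈ 𝒲, then u|C_E is nonconstant, since otherwise F and G would be constants in the same Γ-orbit. Also, a congruence G = γF∘φ on C_E has φ ≠ ±I. Proposition 6 therefore gives a form Q for the component 𝒲₀.

Say that γ *fits* an interval J on E if G = γF at all points of C_E where Q ∈ J. Call a closed interval J ⊂ (μ₋(E),μ₊(E)) an *obstruction* for E if no γ ∈ Γ fits it. Suppose that E ∈ 𝒲₀ and μ₋(E) < μ₊(E). By continuity and finiteness of Γ, all sufficiently large closed subintervals of (μ₋(E),μ₊(E)) are obstructions.

For J = [c,c′], let ℱ_J be the space of frames (v,w) with Q(w) < c and c′ < Q(v).

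**Transport.** *Let J be an obstruction for E ∈ 𝒲₀. Along any path in ℱ_J starting at a frame of E, the planes stay in 𝒲₀. Moreover, F(x_{αβ}(t)) and G(x_{αβ}(t)) stay constant for each t ∈ J.*

Indeed, x_{αβ}(t) moves in a level set of Q and is never critical on its circle. While the plane stays in 𝒲₀, Proposition 6 shows that u is constant along this trajectory. Hence so are F and G. At a first exit time, J would still be an obstruction by continuity. The plane would then still lie in 𝒲, and therefore in 𝒲₀.

**Connection.** *Every frame in ℱ_J can be joined in ℱ_J to a frame of* E\* = span(e₁,eₘ).

Move v along a shortest arc to the nearer of ±e₁. This preserves Q > c′. For example, if v·e₁ ≥ 0, the value of Q−c′|·|² at v+te₁ is

$$Q(v)-c'+(\lambda_1-c')(2t\,v\cdot e_1+t^2)>0\qquad(t\ge0).$$

Similarly, move w to ±eₘ within {Q < c}. The planes spanned by the moving vectors have μ₋ < c and μ₊ > c′. Their frames can be chosen continuously, which gives the required path.

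It follows that E\* ∈ 𝒲₀. By Proposition 6(2), on a dense set of nearby planes every congruence uses a reflection in a principal axis. Pass to a limit and absorb −I into τ. This gives γ₀ ∈ Γ with G = γ₀F∘R on C_{E\*}, where Re₁ = e₁ and Reₘ = −eₘ.

Define Φ_{αβ}(t) = F(x_{αβ}(t)) in the frame (e₁,eₘ). Then (1) holds on E\*.

Next, every obstruction J = [c,c′] for E\* satisfies

$$c\le\lambda_{m-1},\qquad c'\ge\lambda_2.\tag{3}$$

If c′ < λ₂, rotate e₁ through e₂ to −e₁, keeping eₘ fixed. This is a path in ℱ_J. Transport gives F∘(−R) = F over J, so γ₀τ fits J, a contradiction. If c > λₘ₋₁, rotate eₘ through eₘ₋₁ to −eₘ, keeping e₁ fixed. This gives F∘R = F over J, so γ₀ fits J, again a contradiction.

Now take E ∈ 𝒲₀ with μ₋(E) < μ₊(E). By connection and transport, each obstruction J for E is one for E\*. Thus (3) gives μ₋(E) < λₘ₋₁ and μ₊(E) > λ₂.

By (3), v·e₁ and w·eₘ never vanish on ℱ_J. The frame of E on which both are positive is therefore connected to (e₁,eₘ). Transport proves (1) over J. Letting J increase and using continuity proves (1) on the whole circle.

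Finally, suppose that some E ∈ 𝒲₀ has μ₋(E) = μ₊(E). Approximate it by planes of the kind just treated. By (1), F takes at most four values on C_E, and so is constant there. This is impossible. ∎

## 5. Proof of Theorem 1

### Part (a)

By hypothesis, there is no great circle on which F = τF. In particular, u is nonconstant on every great circle.

Suppose that the conclusion fails. Then the open, antipodally symmetric sets

$$N_+=\{G\ne F\},\qquad N_-=\{G\ne\tau F\}$$

are both nonempty. Let 𝒱 be the open set of planes meeting both.

The only elements of Γ that are direct on a 3-dimensional side subspace are I and τ. So, for E ∈ 𝒱, the direct congruence of Lemma 3 restricts to a map φ ≠ ±I of E. Proposition 6 therefore applies to each component of 𝒱.

*Claim: there is one form Q such that u is a function of Q near every regular point of N₊∪N₋.*

Suppose first that N₊∩N₋ contains an open ball. The planes meeting this ball form a connected subset of 𝒱. Let Q be the form of the corresponding component. Through every regular point x, one of these planes is transversal to the leaf of x. Proposition 6(1) proves the claim.

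Otherwise N₊ and N₋ are disjoint. Let A and B be components of N₊ and N₋. The planes joining A to B form a connected subset of 𝒱. The same argument gives a form Q_{AB} that works at all regular points of A∪B.

The function ‖F−τF‖ depends only on u. It is positive on A and zero on the nonempty boundary of A. Hence u is nonconstant on A.

Let B′ be another component of N₋. The points that are not regular for both Q_{AB} and Q_{AB′} form a proper algebraic subset Z of S. A great circle not contained in Z meets Z in finitely many points. So if u were locally constant on A∖Z, it would be constant on A. Lemma 5 now gives Q_{AB} ∼ Q_{AB′}. The same argument allows us to change A, and the claim follows.

On a leaf meeting N₊∪N₋ at x, consider the set where (F,G) = (F(x),G(x)). It is closed and contained in N₊∪N₋. By the claim it is also open in the leaf. Thus F is constant on that leaf. On every other leaf, F = τF. Consequently the odd map

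$$\Delta=F-\tau F$$

is constant on every leaf.

A regular level set with j eigenvalues above its level is homeomorphic to S^{j−1}×S^{m−j−1}. It is connected unless j = 1 or j = m−1. In those cases its two components are distinguished by the sign of x·e₁ or of x·eₘ, respectively.

Consider a quadrant {x ∈ S: αx·e₁ ≥ 0, βx·eₘ ≥ 0}. Each of its regular points shares a leaf with the point of the quarter circle from βeₘ to αe₁ having the same value of Q. By continuity, Δ is a function of Q on the whole quadrant.

Every such quadrant contains both e₂ and −e₂. Since Δ is odd, it vanishes on {Q = λ₂}. This set contains a great circle, namely the one through e₂ and a point of C_{E\*} where Q = λ₂. On that circle F = τF, a contradiction. ∎

### Part (b)

Lemma 4 with j = 2 reduces the case 4 ≤ k ≤ n−2 to k = 3. The hypothesis implies that, on each plane, at most one γ satisfies G = γF.

If 𝒲 is empty, the four closed sets {E: G = γF on C_E} partition the connected Grassmannian. One of them is the whole Grassmannian, and we are done.

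Otherwise, use the notation of Section 4 for a component of 𝒲. Let ℓ be the infimum of the lengths of obstructions for E\*. Choose obstructions Jᵢ converging to an interval [c,c′] of length ℓ.

By the converse of Cauchy interlacing [FP], every pair satisfying λₘ ≤ μ₋ ≤ λ₂ ≤ μ₊ ≤ λ₁ is realized by a plane in span(e₁,e₂,eₘ). Using (3), choose planes Eᵢ with

$$J_i\subset(\mu_-(E_i),\mu_+(E_i)),\qquad \mu_-(E_i)\to c,\qquad \mu_+(E_i)\to c'.$$

They lie in 𝒲₀ by connection and transport. On a subsequential limit E₀, all values of F belong to the sets Φ_{αβ}([c,c′]).

If ℓ = 0, then F is constant on C_{E₀}, hence τ-invariant there. This contradicts the hypothesis.

If ℓ > 0, take a small η > 0 and intersect the intervals [c−η, c′−2η] and [c+2η, c′+η] with (λₘ,λ₁). Both are shorter than ℓ, so each is fitted on E\* by some element of Γ. These two elements differ, because the union of the intervals contains Jᵢ for large i.

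Let η → 0 along a subsequence. We obtain distinct γ, γ′ that both fit [c,c′]. Then F = γγ′F on C_{E₀}, again a contradiction. ∎

### Part (c)

As in [Go, ACR1, ACR2], we start from continuity of a unique congruence. For each d-subspace E ⊂ V, Lemma 3 gives

$$G=(\varepsilon_E,1)F\circ\varphi_E\quad\text{on }S\cap E.$$

The pair (ε_E,φ_E) is unique within the permitted class, arbitrary or direct. By compactness it depends continuously on E. In particular, ε_E = ε is constant.

Fix a (d+1)-subspace V′ ⊂ V and a unit vector x ∈ V′. The d-subspaces E with x ∈ E ⊂ V′ form ℝP^{d−1}. The map

$$E\longmapsto\varphi_Ex-(\varphi_Ex\cdot x)x$$

is a section of the rank-(d−1) bundle with fiber E∩x^⊥.

This bundle is the orthogonal complement of the tautological line bundle. Its total Stiefel–Whitney class is (1+a)⁻¹, where a generates H¹(ℝP^{d−1};ℤ₂). Its top class is a^{d−1} ≠ 0. Thus the mod 2 intersection number of our section with the zero section is 1.

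The zero set is the disjoint union of the compact sets {φ_Ex = x} and {φ_Ex = −x}. Let n₊ and n₋ be their local mod 2 intersection numbers, so that n₊+n₋ = 1. By homotopy invariance, each is locally constant in (x,V′). The space of these pairs is connected, so one sign δ satisfies n_δ = 1 for all of them.

Therefore every x lies in some E with φ_Ex = δx. This gives G(x) = (ε,δ)F(x) for all x. ∎

## 6. Sections

A diameter of a star body is a longest segment contained in it. The next result strengthens the section theorems of [ACR1, ACR2].

**Theorem 7.** Let K and L be star bodies with continuous radial functions. Suppose that K has a diameter on ℝζ and that L has countably many diameters. With this in place of (D), Theorems 1 and 2 hold for side sections, with translations parallel to ζ.

Here Y is the space of continuous functions on a large disc centered at 0. The value F(x) is the distance function of the set {(t,s): tζ+sx ∈ K}, and G is defined likewise.

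*Proof.* Assume that the side sections are congruent. Every segment lies in a side subspace, so the diameters of K and L have equal length. By Baire's theorem, a dense set of side subspaces contains no diameter of L other than those lying on ℝζ. On these subspaces, every congruence carries the segment K∩ℝζ onto L∩ℝζ.

Center both segments at 0. The maps F and G are continuous and satisfy F(−x) = τF(x) and G(−x) = τG(x). By compactness, the conclusion of Lemma 3 extends to all side sections. The arguments after Lemma 3 use only these properties. ∎

## 7. Sharpness

Both examples adapt Zhang's construction [Z]. Let ψ(t) = e^{−1/t} for t > 0 and ψ(t) = 0 otherwise. Recall that a function C²-close to 1 on the sphere is the support function of a convex body, and also the radial function of a convex body.

### Example 1: the symmetry hypothesis cannot be dropped

On the unit sphere of ℝᵐ, m ≥ 3, take Q = x₁²−xₘ² and a small η > 0. Put

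$$b_+=\operatorname{sgn}(x_1)\,\psi(Q-1+\eta),\qquad b_-=\operatorname{sgn}(x_m)\,\psi(-Q-1+\eta).$$

Every plane meeting both supports is close to span(e₁,eₘ).

Let z = (e₁+e₂+eₘ)/√3. Choose a smooth even function b₀ ≥ 0, supported in tiny neighborhoods of ±z that miss all those planes, and maximal exactly at ±z. Set

$$f=b_0+b_++b_-,\qquad g=b_0+b_+-b_-.$$

On a great circle where b₋ vanishes, g = f. On one where b₊ vanishes, g = f∘(−I). On every other great circle, b₀ = 0 and g = f∘r, where r is the reflection fixing the maximum points of Q. Indeed, r preserves the two arcs where Q > 1−η and interchanges the two where Q < −1+η.

However, g−f∘A is not linear for any A ∈ O(m). The supports are small, so such a linear function would vanish on an open set and be zero. Comparing even parts then gives Az = ±z. Comparing the maxima of the odd parts gives A{e₁,−eₘ} = {e₁,eₘ}. Together these force (z·e₁)(z·eₘ) = 0, which is false.

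For small ε, the support functions 1+εf and 1+εg thus give **noncongruent smooth convex bodies whose corresponding planar projections are all congruent**.

Used as radial functions, they give noncongruent convex bodies with congruent central planar sections. To see noncongruence, note that most of each boundary lies on the unit sphere, so any congruence would fix 0. This answers Zhang's question negatively for planar sections.

Finally, let χ be smooth, even and supported in (−½,½), with χ(0) = 1. For 0 < ε ≪ δ ≪ 1, define K ⊂ ℝ^{m+1} by

$$h_K\big(t\zeta+\sqrt{1-t^2}\,x\big)=1+\delta t^2+\varepsilon\chi(t)f(x),$$

and define L in the same way using g.

Each body has exactly one diameter, centered at 0 and parallel to ζ. Their 3-dimensional side projections are congruent and invariant under t ↦ −t, hence directly congruent. A congruence of K and L would preserve the diameter and give g = f∘A. So without its symmetry hypothesis, Theorem 1(a) fails even if the conclusion is weakened to congruence of K and L.

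### Example 2: the condition on D(L) cannot be dropped

On S³, let Q = Σλᵢxᵢ² with λ₁ > λ₂ > λ₃ > λ₄. Define the smooth odd functions

$$b_+=\operatorname{sgn}(x_1)\,\psi(Q-\lambda_2),\qquad b_-=\operatorname{sgn}(x_4)\,\psi(\lambda_3-Q).$$

Let h_K = 1+ε(b₊+b₋) and h_L = 1+ε(b₊−b₋). Both bodies have constant width, so every direction is a diameter direction.

In each hyperplane H, the middle eigenvalue of Q|H lies in [λ₃,λ₂]. The half-turn about a top eigenvector therefore preserves b₊ and negates b₋. Hence all 3-dimensional projections of K and L are directly congruent.

Choose ζ with Q(ζ) > λ₂ and all coordinates nonzero.

*Claim: if H is a subspace containing ζ and b₊∘τ−b₊ agrees with a linear function on S³∩H near ζ, then ζ is an eigenvector of Q|H.*

Take a unit vector y ∈ H∩ζ^⊥ and put q(s) = Q(ζ cos s + y sin s). The minimum of Q on any great circle is at most λ₂. So there is a first s₀ ∈ (0,π/2] at which min{q(s₀),q(−s₀)} = λ₂. By analyticity, an identity

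$$\psi(q(-s)-\lambda_2)-\psi(q(s)-\lambda_2)=C\sin s$$

holds on [0,s₀].

If only one of q(±s₀) equalled λ₂, the corresponding term would extend analytically past s₀. This is impossible, because that term is flat at s₀ and positive before it. So q(s₀) = q(−s₀).

If s₀ < π/2, this makes ζ and y orthogonal with respect to Q. If s₀ = π/2, then y minimizes Q on the circle, with the same consequence. The claim follows.

Suppose that τ is a symmetry of a side projection K|H. By the claim, τ preserves Q|H. Hence the linear function h_K∘τ−h_K on H vanishes near ζ, and so vanishes identically.

The claim also shows that the normal of H has coordinates proportional to (λᵢ−Q(ζ))ζᵢ, all of which are nonzero. Thus H∩span(e₃,e₄) contains a unit vector with Q < λ₃. A minimum point y of Q on S³∩H therefore satisfies y ⊥ ζ and b₋(y) ≠ 0. This gives h_K(τy) = h_K(−y) ≠ h_K(y), a contradiction.

So the symmetry hypothesis of Theorem 1(a) holds. But L is not a translate of K, because b₋ is not linear. Nor is it a translate of τK, because the claim with H = ℝ⁴ would make ζ an eigenvector of Q.
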